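\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Mass dependence of the vacuum energy density in the \\
Schwinger model with any number of flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\theta$-dependent part of the vacuum energy density of the Schwinger
model with coupling $g$ and fermion masses $m_1\le\dots\le m_N$ is proved to
lie, for all masses and all $\theta$, between two constant multiples of
$\sin^2(\theta/2)\,g^{2/(N+1)}\prod_k\min(m_k,g)^{2/(k(k+1))}$.
\end{abstract}
\maketitle

The massless Schwinger model is exactly solvable, and its vacua, labeled by an
angle $\theta$, all have the same energy \cite{schwinger,ls}. Fermion masses
are expected to lift this degeneracy. The difference
$\sigma(\theta)={\cal E}(\theta)-{\cal E}(0)$ of the vacuum energy densities
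is also the tension of the string between external charges
$\pm g\theta/2\pi$, where $g$ is the gauge coupling.

With one flavor, mass perturbation theory gives
$\sigma\propto gm(1-\cos\theta)$ at leading order \cite{cjs,coleman,adam}, and
the series is known to converge for small mass \cite{fs,benfatto,bk}. Lee
\cite{lee} argued, to the contrary, that the anomaly equation makes the vacuum
energy a function of $|m|$ alone, so that it is independent of $\theta$ and
has no expansion in powers of the complex mass.

With several flavors the mass expansion is infrared divergent. For $N$ equal
small masses, scaling arguments give $\sigma\propto m^{2N/(N+1)}$
\cite{coleman,smilga,hhi}. For two unequal small masses an effective
sine-Gordon theory is available \cite{coleman,hhi}, and it has recently been
studied in detail \cite{dkpsz,cuomo}. Two and three unequal masses have also
been treated in a Hartree--Fock approximation \cite{hr}. These analyses rest
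on effective theories or on approximations. The rigorous treatment of the
$N$-flavor mass expansion in Ref.~\cite{gattringer} needs a Thirring
interaction and a fixed finite volume.

In this note we determine $\sigma$, up to constant factors, for any number of
flavors and arbitrary masses. We have not found the resulting formula in the
literature, nor a proof of it for any $N\ge2$. The Lagrangian density is
\be
{\cal L}=-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac{g\theta}{4\pi}\epsilon^{\mu\nu}F_{\mu\nu}
+\sum_{a=1}^N\bar\psi_a\left(i\gamma^\mu D_\mu-m_a\right)\psi_a ,
\qquad 0<m_1\le\dots\le m_N ,
\ee
where the phases of the masses have been absorbed in $\theta$. As usual
\cite{coleman,fs,gattringer} we define the model by its bosonized Euclidean
action. On a square $B$ with free boundary conditions this is
\be
{\cal A}=\frac1{8\pi}\int_B\Big[\sum_a|\nabla\phi_a|^2
+\frac{g^2}{\pi}\Big(\sum_a\phi_a-\theta\Big)^2\Big]
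-\sum_a\frac{m_a}{\epsilon}\int_{B_\epsilon}\cos(\eta_\epsilon*\phi_a).
\label{action}
\ee
Here $\eta$ is a fixed smooth radial probability density on the unit disc,
$\eta_\epsilon(x)=\epsilon^{-2}\eta(x/\epsilon)$, and $B_\epsilon$ consists
of the points at distance more than $\epsilon$ from $\partial B$. A numerical
factor in front of $m_a$ is omitted, since it affects only our constants. The
constant modes that the quadratic part leaves free are averaged over. With
$Z_B(\theta)$ the partition function, we put
\be
\sigma(\theta)=-\frac1{|B|}\log\frac{Z_B(\theta)}{Z_B(0)},\qquad
S=g^{2/(N+1)}\prod_{k=1}^N\min(m_k,g)^{2/(k(k+1))}.
\ee

Our result is that {\it there are constants $c,C>0$, depending only on $N$ and
$\eta$, such that}
\be
c\,S\sin^2\frac\theta2\;\le\;\sigma(\theta)\;\le\;C\,S\sin^2\frac\theta2
\label{main}
\ee
{\it for all $g$, all masses and all $\theta$, whenever $\epsilon\le c/g$ and
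$|B|\ge C/S$.} The bounds therefore hold in any continuum and infinite-volume
limit. For light fermions,
\[
S=m_1\,m_2^{1/3}\,m_3^{1/6}\,m_4^{1/10}\cdots m_N^{2/(N(N+1))}\,g^{2/(N+1)} .
\]

Below, $c$ and $C$ denote positive constants that depend only on $N$ and
$\eta$ and may change from line to line, and $\asymp$ means equality up to
such constants. We use units in which $g^2=\pi$. We first assume
$m_N\le m_0$, for a small constant $m_0$, and remove this assumption at the
end.

The exponents can be anticipated by removing one flavor at a time. While $k$
flavors are effectively massless, a mass term has dimension $1-1/k$. This
suggests that flavor $k$ decouples at the length $\ell_k$ given by
\be
\ell_{N+1}=m_{N+1}=1,\qquad
\ell_k=\ell_{k+1}\,(m_{k+1}/m_k)^{k/(k+1)},
\ee
so that $\ell_1^{-2}=\prod_km_k^{2/(k(k+1))}\asymp S$. Let $u_k(d)$ be the
continuous function that equals $1$ for $d\le1$, is proportional to
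$d^{-(1-1/j)}$ on $[\ell_{j+1},\ell_j]$ for each $j>k$, and is proportional to
$d^{-(1-1/k)}$ for $d\ge\ell_{k+1}$. It does not depend on $m_1,\dots,m_k$,
and $d^{1-1/N}u_k(d)$ is nondecreasing. Descending induction on $k$ gives the
first of the relations
\be
m_k\ell_k^2u_k(\ell_k)=1,\qquad
m_kd\le m_kd^2u_k(d)\le d/\ell_k\quad(1\le d\le\ell_k),
\label{match}
\ee
and the second follows from it. We must show that each flavor remains
effectively massless up to $\ell_k$, which will give the upper bound, and that
it does decouple there, which will give the lower bound.

To prove this we use correlation inequalities. By a {\it system} we mean a
centered Gaussian field with covariance $\Gamma$, weighted by $e^V$ with
$V=\int\nu(dX)\cos X$. Here $\nu$ is a finite positive measure on linear
functionals $X$ of the field. We write $F(X)=\av{\cos X}$, and $\Gamma(X)$ for
the Gaussian variance of $X$. Expanding $e^V$ gives the Coulomb gas
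representation, in which $F(X)$ is a normalized sum, with positive weights, of
terms
\be
\exp\left[-\tfrac12\Gamma(X\pm X_1\pm\dots\pm X_n)\right].
\label{gas}
\ee
Thus $0\le F\le1$. Free constant modes are handled by adding
$t^{-1}\int\phi^2$ to the action and letting $t\to\infty$, which retains the
neutral terms (\ref{gas}) and preserves all the inequalities below. Let $Z(f)$
be the partition function with $\phi$ shifted to $\phi+f$ in $V$. A constant
shift of $\phi_1$ by $\theta$ gives $Z_B(\theta)$. The same expansion shows
that $Z(f)\le Z(0)$, and completing the square then gives
\be
\av{e^X}\le e^{\Gamma(X)/2}.
\label{subgauss}
\ee
We need three further facts \cite{ginibre,mmp,fp,rsd,price}.

(I) $F(X)$ increases when $\nu$ increases or $\Gamma$ decreases. It also bounds
$|\av{e^{iX}}|$ in any system obtained by inserting phases in the cosines. In
particular $F(X)\ge e^{-\Gamma(X)/2}$ and $\av{X^2}\le\Gamma(X)$.

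(II) $F(X+Y)\ge F(X)^2F(Y)^2$.

(III) $Z(f)/Z(0)\le{\mathbb E}Z(f+\xi)/{\mathbb E}Z(\xi)$ for every symmetric
random shift $\xi$. The ratio $Z(f)/Z(0)$ increases when $\nu$ decreases or
$\Gamma$ increases.

For completeness we recall the proof. If $\phi,\phi'$ are independent copies
of the Gaussian field, then $\phi_\pm=(\phi'\pm\phi)/2$ are independent and
identically distributed. With $A_\pm=X(\phi_\pm)+\alpha/2$,
\begin{align*}
\cos X(\phi)+\cos(X(\phi')+\alpha)&=2\cos A_+\cos A_- ,\\
\cos X(\phi)-\cos(X(\phi')+\alpha)&=2\sin A_+\sin A_- .
\end{align*}
Give $\phi'$ the smaller measure $\nu$ and the phases, and expand both
exponentials. The difference of the two expectations of a cosine becomes a sum
of squares. This proves (I) at fixed $\Gamma$, and an increase of $\Gamma$ is
an independent random shift, which only inserts phases. The same expansion
shows that $F(X+Y)F(X-Y)$ and $Z(f+h)Z(f-h)$ are positive semidefinite
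kernels. The Cauchy--Schwarz inequality gives
\[
F(X)^2F(Y)^2\le F(X+Y)F(X-Y),\qquad Z(f)^2Z(h)^2\le Z(f+h)Z(f-h)Z(0)^2 .
\]
The first implies (II). The second implies
$Z(f+h)+Z(f-h)\ge2Z(f)Z(h)/Z(0)$, and hence the statements in (III) about
$\xi$ and $\Gamma$. The statement about $\nu$ follows from (I) by
differentiation.

We next integrate out the short distances, following Brydges and Kennedy
\cite{bk} (see also \cite{bb}). Let the $\psi_a$ be independent Gaussian
fields on the plane with covariance $4\pi\int_0^1e^{t(\Delta-2N)}dt$. The
covariance of $\phi$ on $B$ is at least that on the plane, which exceeds that
of $\psi$. We can thus write $\phi=\psi+\Phi$ with $\psi$ and $\Phi$
independent. Field values at a point will always be understood as smeared with
$\eta_\epsilon$. On the plane the covariance of $\Phi$ is $O(p^{-4})$ at large
momentum. By the method of images,
\be
\Gamma\big(\Phi_a(x)-\Phi_a(y)\big)\le C|x-y|\qquad(|x-y|\le1)
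\label{smooth}
\ee
in a square of side $\ell\ge1$, at distance at least $\ell/5$ from its
boundary.

For one flavor of mass $m\le m_0$, whose cosine is integrated over a bounded
region $D$, the average over $\psi$ produces the potential
\be
V(\Phi)=\sum_{n\ge1}\frac1{n!}\sum_{q_j=\pm1}\int_{D^n}
v_n(x,q)\cos\Big(\sum_jq_j\Phi(x_j)\Big)\,dx .
\label{mayer}
\ee
The $v_n$ are real, translation invariant, independent of $D$, and homogeneous
of degree $n$ in $m$. We claim that, uniformly in $\epsilon$,
\be
v_1\asymp m,\qquad
\|v_n\|:=\sum_q\int|v_n|\,\kappa\,e^{{\rm diam}\{x_j\}}\,dx_2\cdots dx_n
\le n!\,(Cm)^n ,
\label{mayerbound}
\ee
where $\kappa=\min(1,|x_1-x_2|)$ for a neutral pair and $\kappa=1$ for every
other term.

To see this, stop the integral defining $\psi$ at time $t\le1$ and put
$\tau=t+\epsilon^2$. The smeared covariance is $W_t=\int_0^t\gamma_s\,ds$,
where
\begin{gather*}
|\nabla^j\gamma_t(x)|\le C\tau^{-1-j/2}e^{-|x|^2/C\tau}\quad(j\le2),\\
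W_t(0)=\log(\tau/\epsilon^2)+O(1),\qquad
0\le W_t(x)\le\log(1+\tau/|x|^2)+C .
\end{gather*}
At time $t$ use $\kappa=\min(1,|x_1-x_2|/\sqrt\tau)$. The first two
coefficients are
\[
v_1=\frac{m}{2\epsilon}e^{-W_t(0)/2}\asymp\frac m{\sqrt\tau},\qquad
v_2=v_1^2\big(e^{-q_1q_2W_t(x_1-x_2)}-1\big).
\]
For a neutral pair $|v_2|\le Cm^2|x_1-x_2|^{-2}e^{-|x_1-x_2|^2/C\tau}$, and
for a charged pair $|v_2|\le v_1^2W_t$. Hence $\|v_2\|\le Cm^2$. The heat
equation for $e^V$ gives, for a set $I$ of $n\ge3$ particles,
\[
|v(t;I)|\le\frac12\int_0^tds\sum_{I=J\sqcup J'}
\Big|\sum_{j\in J,\,j'\in J'}q_jq_{j'}\gamma_s(x_j-x_{j'})\Big|\,
|v(s;J)\,v(s;J')| ,
\]
where a Gaussian damping factor, which is at most $1$, has been dropped. If
$J$ or $J'$ is a neutral pair, the sum over its members is a difference of
values of $\gamma_s$ and supplies its factor $\kappa$. By induction,
$\|v_n\|\le(n-1)!\,b_nm^n\tau^{n/2-1}$ with $b_n=C\sum_jb_jb_{n-j}$; the time
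integral converges because $n\ge3$. This Catalan recursion gives $b_n\le C^n$,
and (\ref{mayerbound}) follows.

Let $V_a$ be the potential (\ref{mayer}) of flavor $a$. By (I) and
(\ref{smooth}), every term $\cos X$ in it with $n\ge2$, located where
(\ref{smooth}) applies, satisfies
\be
\av{1-\cos X}\le C\kappa .
\label{kappa}
\ee

We now turn to the upper bound. We call a flavor {\it off} if its cosine is
omitted, and show that if the flavors $a<k$ are off, then at $\theta=0$
\be
\av{\cos\Phi_k(x)}\le C\,u_k(\ell_k).
\label{onepoint}
\ee
The proof applies equally if $\theta$ is integrated over, or if the cosines
are restricted to smaller regions.

Fix a smooth radial probability density $\rho$ of compact support with
$\hat\rho(p)^2\le(1+p^2)^{-1}$. Let $\phi'$ be the Gaussian field on the plane
whose action is the quadratic part of (\ref{action}), with $\theta=0$ and the
gauge term doubled. The covariance of $\Phi$ is at least that of
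$\rho*\phi'$. For the traceless components and the trace, respectively, this
follows from
\[
\frac1{p^2}-\frac1{p^2+2N}\ge\frac{\hat\rho^2}{p^2},\qquad
\frac1{p^2+N}-\frac1{p^2+2N}\ge\frac{\hat\rho^2}{p^2+2N}.
\]
By (I) we may therefore replace $\Phi$ by $\rho*\phi'$, replace $v_n$ by
$|v_n|$, condition $\phi'$ to vanish outside a bounded open set, and extend
the potentials to the whole plane. Each step increases $F$. After these steps
$\Phi(x)$ depends only on the Markov field $\phi'$ within a fixed distance
$R_0\ge1$ of $x$, and (\ref{kappa}) still holds.

Let $U_a(d)$ be $\av{\cos\Phi_a(0)}$ when $\phi'$ vanishes outside the disc of
radius $d$ about the origin. It decreases with $d$. We claim that, for
$a\le k$,
\begin{align}
U_a(d)&\le Cu_k(d)\quad\text{for all $d$, if the flavors $\le k$ are off},
\label{ua}\\
U_a(d)&\le Cu_k(d)\quad\text{for $d\le\ell_k$, if the flavors $<k$ are off}.
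\label{ub}
\end{align}
The case $a=k$, $d=\ell_k$ of (\ref{ub}) gives (\ref{onepoint}).

For $k=N$, (\ref{ua}) is a Gaussian estimate. Next, (\ref{ub}) for $k\ge2$
implies (\ref{ua}) for $k-1$. Indeed, when the flavors $<k$ are off, their
traceless combinations are massless Gaussian fields independent of everything
else. For $a<k$ and $d\ge1$, $U_a(d)$ is then the product of a Gaussian factor
$\asymp d^{-(1-1/(k-1))}$ and a factor that decreases with $d$. This extends
the bound from $d=\ell_k$ to all larger $d$.

It remains to deduce (\ref{ub}) from (\ref{ua}). Write $u=u_k$, multiply $V_k$
by $\lambda\in[0,1]$, and let $H(\lambda)\ge1$ be the supremum of
$U_a(d)/u(d)$ over $a\le k$ and $0\le d\le\delta\ell_k$, with $\delta$ a small
constant. Radii $d\le R_0$ contribute at most a constant. For larger $d$ we
estimate $\partial_\lambda U_a(d)$, which is the covariance of $V_k$ with
$O=\cos\Phi_a(0)$.

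Consider a term $\cos X$ with $n\ge2$, and let $x$ be its point nearest to the
origin. It is determined by $\phi'$ outside the disc of radius $|x|-R_0$.
Conditioning on these values only inserts phases inside the disc, so by (I)
the conditional expectation of $O$ is at most $CHu(|x|)$ in modulus. With
(\ref{kappa}), the covariance of $\cos X$ and $O$ is at most
$C\kappa Hu(|x|)$. Only $|x|\le d+R_0$ matters, so by (\ref{mayerbound}) these
terms contribute at most $CHm_k^2d^2u(d)$.

For the term $n=1$ at $x$, the covariance is at most $\av{O\cos\Phi_k(x)}$,
which is an average of two values of $F$. It increases if $\phi'$ is made to
vanish outside two discs, one of radius $|x|/3$ about $0$ and one of radius
$r_x=\min(|x|/3,(d-|x|)_+)$ about $x$. The two discs are coupled only by terms
of total weight $O(e^{-c|x|})$, by (\ref{mayerbound}). Hence
\[
\av{O\cos\Phi_k(x)}\le H^2u(|x|/3)\,u(r_x)+Ce^{-c|x|}\le CH^2u(|x|)\,u(r_x).
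\]
Since $u(r)\le u(d)(d/r)^{1-1/N}$ for $r\le d$, the integral over $x$
converges both at the center and at the rim. This term thus contributes at
most $CH^2m_kd^2u(d)^2$.

By (\ref{match}) the two contributions add up to at most $C\delta H^2u(d)$.
With (\ref{ua}) at $\lambda=0$ we get
$H(\lambda)\le C+C\delta\int_0^\lambda H^2$, so $H(1)\le C$ if $\delta$ is
small. Monotonicity in $d$ extends the bound from $\delta\ell_k$ to $\ell_k$.
This proves (\ref{ub}), and hence (\ref{onepoint}).

Now
$Z_B(\theta)/Z_B(0)=\av{\exp[V_1(\Phi_1+\theta)-V_1(\Phi_1)]}$. We apply
Jensen's inequality and the symmetry $\Phi\to-\Phi$. Neutral terms drop out,
and a term of total charge $q$ carries the factor
$1-\cos q\theta\le q^2(1-\cos\theta)$. By (\ref{mayerbound}),
(\ref{onepoint}) and (\ref{match}),
\be
\sigma(\theta)\le C\left[m_1u_1(\ell_1)+m_1^2\right](1-\cos\theta)
\le C\ell_1^{-2}(1-\cos\theta).
\label{upper}
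\ee

To find the lower bound we let $\theta$ be an integration variable in each
square, so that all $N$ constant modes are free. The system of {\it level $k$}
is the one in which the flavors $<k$ are off. We will cut squares into pieces,
as in Neumann bracketing \cite{grs}, and partly glue them back.

Take disjoint squares inside $B$ and give each an independent copy of the
system. Let $J$ be a finite list of linear functionals of these fields that
vanish whenever the fields are restrictions of a single field on $B$. An
example is the jump of an average across a common side. For any weight
$w(J)\ge0$,
\be
F_B(X)\ge\frac{|\av{e^{iX}w}_{\rm cut}|}{\av w_{\rm cut}},\qquad
\av{X^2}_B\le\frac{\av{X^2w}_{\rm cut}}{\av w_{\rm cut}} .
\label{glue}
\ee
Indeed, cutting lowers the quadratic action and removes cosines. Conditioned
on $J=0$, the cut Gaussian field still has covariance at least that on $B$,
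and conditioning on another value of $J$ only shifts it. The first inequality
thus follows from (I). The second follows on replacing $X$ by $tX$ and letting
$t\to0$.

Write $\bar\phi_{k,B}$ for the mean of $\phi_k$ over $B$. We prove two
statements about the system of level $k$. The first is that the constant mode
is pinned:
\be
F_B(\bar\phi_{k,B})\ge c\qquad
\text{for every square $B$ of side $\ell\ge\ell_k$}.
\label{pin}
\ee
The second is that there is long-range order. For some constant $K\ge1$, if a
square $B$ is tiled by equal square cells of side at least $K\ell_k$, then for
every cell $b$
\be
F_B\big(\alpha(\bar\phi_{k,b}-\bar\phi_{k,B})\big)\ge\tfrac12\qquad
(|\alpha|\le1).
\label{order}
\ee
The fractional values of $\alpha$ are needed because a light flavor induces a
fractional flux in the heavy ones. We show that (\ref{pin}) implies
(\ref{order}) at the same level, and that (\ref{order}) at all levels above
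$k$ implies (\ref{pin}) at level $k$. Descending induction from $k=N$ then
proves both.

Suppose (\ref{pin}) holds, and drop the index $k$ on the field. We first show
that the field becomes arbitrarily stiff on large squares. Let $p_L$ and $p_R$
be the averages of $\phi$ over the left and right sides of a square of side
$\ell\ge\ell_k$, and put
\[
Y=p_R-p_L,\qquad s(\ell)=\av{Y^2}\le4\pi .
\]
A side average differs from $\bar\phi$ by a functional of bounded Gaussian
variance. By (I), (II) and (\ref{pin}), it has $F\ge r_0$ for a constant
$r_0>0$. Cutting a square into $n^2$ cells and using (\ref{glue}) with $w=1$
gives $s(n\ell)\le s(\ell)$. Monotone quantities of this kind are familiar in
homogenization \cite{as}. Here pinning makes the decrease strict.

Fix $s_0>0$ and suppose $s=s(\ell)\ge s_0$. Divide a square of side
$(T+2)n\ell$ into $T+2$ horizontal strips, and each strip into $T+2$ squares
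of side $n\ell$. Keep the two end squares of each strip whole, and denote
their variables by one and two primes. Cut the other $T$ squares into cells of
side $\ell$, and let $G$ be $1/n$ times the sum of $Y$ over these $Tn^2$
cells. For each strip define
\[
\tilde Y=Y'+G+Y'',\qquad J=p_R'+G-p_L'' ,
\]
and use the weight $1+\cos J$. Before weighting, $\av{\tilde Y^2}\le(T+2)s$.
Independence and reflection symmetry give
\[
h(t):=\av{e^{i(J+t\tilde Y)}}=f(t)^2\,\av{e^{i(1+t)G}},\qquad
f(t)=\av{e^{i(p_R'+tY')}} .
\]
The function $f$ is real, $f(0)\ge r_0$, and its first two derivatives are
bounded. If $G$ were Gaussian, with its variance $Ts$, we would have
\[
h''(0)\ge e^{-Ts/2}\left[r_0^2T^2s^2-C(Ts+1)\right].
\]
Choose $T$ so that the bracket is at least $1$ for all $s\ge s_0$. By
(\ref{subgauss}) the moments of $Y$ are uniformly bounded. The central limit
theorem therefore holds uniformly for the characteristic function of $G$ and
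its first two derivatives. We can thus choose $n$, depending only on $s_0$ and
the constants, so that $h''(0)\ge\frac12e^{-2\pi T}$.

The weighted second moment of $\tilde Y$ is
$(\av{\tilde Y^2}-h''(0))/(1+h(0))$, and $h(0)\ge0$. The strips remain
independent and centered, and $Y$ for the large square is the average of their
$\tilde Y$. So (\ref{glue}) gives
\be
s\big((T+2)n\ell\big)\le s(\ell)-\frac{e^{-2\pi T}}{2(T+2)} .
\ee
After a bounded number of such steps $s$ is at most $s_0$. Hence $s(\ell)\to0$
as $\ell/\ell_k\to\infty$. This limit, like those below, is uniform in the
masses and in $\epsilon$.

The same conclusion holds for any functional $X=\int E\cdot\nabla\phi$, where
$E$ is a fixed square-integrable vector field on the unit square, rescaled to
side $\ell$ with its $L^2$ norm preserved. Let $E_n$ be the average of $E$ on
an $n\times n$ grid. Cutting along the grid for $E_n$, and using (I) for the
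remainder, we obtain
\be
\av{X^2}\le C\|E\|_2^2\,s(\ell/n)+C\|E-E_n\|_2^2 .
\label{stiff}
\ee
This tends to zero when first $\ell/\ell_k\to\infty$ and then $n\to\infty$. It
applies to any difference of averages of $\phi$ over fixed segments or
subsquares.

We next show that the pinning becomes perfect. Cut out the upper left quarter
of $B$, together with $n$ squares of side $\ell/2n$ lined up under it. Let
$p_i$ be the average over the top side of the $i$th small square, and let
$y_i$ be the average of the field of the quarter over the same segment. Use
the weight $\prod_i(1+\cos(y_i-p_i))$. Averaging over the small squares turns
it into $\prod_i(1+r\cos y_i)$ with $r\ge r_0$. For fixed $n$, (\ref{stiff})
shows that $y_i-y_1\to0$ in probability. Therefore
\[
F_B(y_1)\ge\frac{\av{\cos y_1\,(1+r\cos y_1)^n}}{\av{(1+r\cos y_1)^n}}-o(1).
\]
Since $F\ge0$, the denominator is at least its value for a uniform angle,
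which is at least $c(1+r)^n/\sqrt n$. Angles at distance more than $\delta$
from $2\pi{\mathbb Z}$ contribute at most $(1+r\cos\delta)^n$ to it. The ratio
thus tends to $1$ as $n\to\infty$, and so $F_B(y_1)\to1$ as
$\ell/\ell_k\to\infty$.

Let $n_B$ be the integer nearest to $\bar\phi/2\pi$. Let $\omega$ be the list
of the differences between $2\pi n_B$ and the five averages of $\phi$, over
the square and over its four sides, and let $|\omega|$ be the sum of their
moduli. By periodicity, $n_B$ is distributed with counting measure,
independently of $\omega$. The last result and (\ref{stiff}) show that
$\omega\to0$ in probability. With (\ref{subgauss}) this gives, for every fixed
$\beta$,
\be
\av{e^{4\beta|\omega|}}\to1\qquad(\ell/\ell_k\to\infty).
\label{omega}
\ee

Long-range order now follows from a Peierls argument of the kind used for
solid-on-solid models \cite{bw}. Cut $B$ into its cells and use the weight
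$\prod_ee^{-\beta|J_e|}$, where $J_e$ is the jump of the side average across
the edge $e$. For neighboring cells $b,b'$ we have
$J_e=2\pi(n_b-n_{b'})+\delta_e$, where $\delta_e$ is a difference of
components of $\omega_b$ and $\omega_{b'}$.

Let $A$ be a connected set of cells with connected complement, and let
$\partial A$ be the set of edges between the two. Consider the event that
$n_b$ drops by at least $h\ge1$ across every edge of $\partial A$, going
outward. Lowering $n_b$ by $h$ on $A$ reduces each of these $|J_e|$ by at
least $2\pi h-2|\delta_e|$. The probability of the event is therefore at most
\[
e^{-2\pi\beta h|\partial A|}\,
\Big\langle\prod_be^{2\beta|\omega_b|}\Big\rangle_w ,
\]
where $\av{\ }_w$ is the weighted expectation and the product runs over the at
most $2|\partial A|$ cells adjacent to $\partial A$. Given all other
variables, the weight differs from its value at $\omega_b=0$ for these cells
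by at most a factor $\prod_be^{\pm\beta|\omega_b|}$. Each cell thus
contributes at most $\av{e^{3\beta|\omega|}}\av{e^{\beta|\omega|}}$, which is
at most $2$ for large $K$, by (\ref{omega}). The probability is then at most
$(4e^{-2\pi\beta h})^{|\partial A|}$.

Fix two cells $b,b'$. Each integer $t$ with $n_{b'}<t\le n_b$ determines such
a set $A$ separating them: take the component of $\{n\ge t\}$ containing $b$,
and add all components of its complement except that of $b'$. If the same $A$
arises for $h$ values of $t$, all the drops across $\partial A$ are at least
$h$. There are at most $C^l$ separating sets with $|\partial A|=l$. Summing
over $A$ and $h$ shows that $\av{|n_b-n_{b'}|}_w$ is as small as we wish for
large $\beta$. The conditioning just used also makes $\av{|\omega_b|}_w$ small
for large $K$. Choosing first $\beta$ and then $K$, we get
$\av{|\bar\phi_b-\bar\phi_{b'}|}_w\le\frac12$. Averaging over $b'$ gives
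$\av{|\bar\phi_b-\bar\phi_B|}_w\le\frac12$, and (\ref{glue}) yields
(\ref{order}).

For the other half of the induction, suppose (\ref{order}) holds at all levels
above $k$, with a common $K$. Let $B$ have side $\ell\ge\ell_k$, let $B'$ be
the concentric square of side $\ell/2$, and let $P$ be the mean of $\Phi_k$
over $B'$. We claim that
\be
F_B\big(\Phi_k(x)-P\big)\ge c\,u_k(\ell)\qquad(x\in B'),
\label{cloud}
\ee
even if flavor $k$ is off as well.

Put $R_k=\ell/20$, and $R_j=\min(K\ell_j,\ell/20)\asymp\ell_j$ for
$k<j\le N+1$. By (I) we may remove the cosine of each flavor $i>k$ within
distance $R_i+\epsilon$ of $x$. Let $\phi[R]$ be the average over the circle
of radius $R$ about $x$, and let $D_j\phi=\phi[R_{j+1}]-\phi[R_j]$. Write
$\Phi_k(x)-P=G+X$, where now
\[
G=\sum_{j=k}^ND_j\Big(\phi_k-\frac1j\sum_{a\le j}\phi_a\Big),
\]
so that
\be
X=\big(\Phi_k(x)-\phi_k[R_{N+1}]\big)+\big(\phi_k[R_k]-P\big)
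+\sum_{j=k}^N\frac1jD_j\sum_a\phi_a
-\sum_{j=k}^N\sum_{i>j}\frac1jD_j\phi_i .
\label{rest}
\ee
The Gaussian covariance of $G$ with the unsmeared field $\phi_a(y)$ is, up to
an irrelevant constant,
\[
\sum_{j=k}^N\Big(\delta_{ak}-\frac{{\bf1}_{a\le j}}j\Big)\,
2\log_+\frac{R_j}{\max(|y-x|,R_{j+1})} .
\]
This expression is exact. Its sum over $a$ is zero, so the gauge term does not
act on it, and it vanishes near $\partial B$. For $a=i>k$ it is supported in
$|y-x|\le R_i$. Hence $G$ is uncorrelated with every cosine that remains, and
(\ref{gas}) gives
\[
F(G+X)=e^{-\Gamma(G)/2-\Gamma(G,X)}F(X).
\]
The same expression gives
\[
\Gamma(G)=\Gamma(G,\phi_k(x))=2\sum_{j=k}^N(1-1/j)\log(R_j/R_{j+1}).
\]
The covariances of $G$ with $\psi_k(x)$ and with $P$ are bounded. Thus
$\Gamma(G,X)=O(1)$ and $e^{-\Gamma(G)/2}\asymp u_k(\ell)$.

By (II), it remains to show that $F\ge c$ for each of the boundedly many terms
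in (\ref{rest}). The two brackets have bounded Gaussian variance, by
(\ref{smooth}) and by scaling. So do the terms containing $\sum_a\phi_a$,
whose nonconstant modes are massive.

A term $D_j\phi_i/j$ with $i>j$ vanishes unless $R_{j+1}<R_j$, and then
$R:=R_{j+1}=K\ell_{j+1}\ge K\ell_i$. Take the square
$Q=x+[2R,2R+R']\times[0,R']$ with $R'=R\lceil R_j/R\rceil$, tiled by cells of
side $R$. It lies in $B$, and the cosines of all flavors $\ge i$ are present
on it. Let $b$ be its cell nearest to $x$. Then $D_j\phi_i$ differs from
$\bar\phi_{i,b}-\bar\phi_{i,Q}$ by a functional of bounded Gaussian variance.
Cutting out $Q$ and applying (\ref{order}) at level $i$ with $\alpha=1/j$
gives $F\ge c$. This proves (\ref{cloud}).

To deduce (\ref{pin}), define $m$ by $m\ell^2u_k(\ell)=1$. By (\ref{match}),
$m\le m_k$ and $m\ell\le1$, and replacing $m_k$ by $m$ replaces $\ell_k$ by
$\ell$. Give flavor $k$ the mass $tm$, $0\le t\le1$, on $B'$ only, and let
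$r(t)=F_B(P)$. Then $r'(t)$ is the covariance of $\partial_tV_k$ with
$\cos P$. For the term $n=1$, (\ref{cloud}) and (\ref{onepoint}) give
\[
\av{\cos\Phi_k(x)\cos P}-\av{\cos\Phi_k(x)}\,r
\ge\tfrac12F\big(\Phi_k(x)-P\big)-F\big(\Phi_k(x)\big)\,r
\ge(c-Cr)\,u_k(\ell).
\]
By (\ref{mayerbound}) and (\ref{kappa}), the terms $n\ge2$ contribute at most
$Ctm^2\ell^2\le Ct$ in modulus. Therefore
\be
r'(t)\ge c-Cr(t)-Ct .
\ee
Since $r$ is nonnegative and nondecreasing, $r(1)$ is bounded below by a
positive constant. Restoring the full cosine of flavor $k$ only increases it.
As $\bar\phi_{k,B}-P$ has bounded Gaussian variance, (II) gives (\ref{pin}).
The induction is complete.

We can now finish the lower bound. Take a square $b$ of side between $\ell_1$
and $2\ell_1$, with all flavors on. By (I) and (\ref{pin}),
$F(\bar\phi_{a,b})\ge c$ for every $a$. The gauge term gives
$\theta-\sum_a\bar\phi_{a,b}$ a bounded variance, so (II) yields
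$r:=\av{\cos\theta}\ge c$. The density of $\theta$ modulo $2\pi$ is
proportional to $Z_b(\theta)=\sum_nZ_ne^{in\theta}$, and thus $r=Z_1/Z_0$.
Apply (III) to a random shift of $\theta$ with density $(1+\cos\xi)/2\pi$.
This gives
\[
\frac{Z_b(\theta)}{Z_b(0)}\le\frac{1+r\cos\theta}{1+r}
\le e^{-c(1-\cos\theta)} .
\]
Any square $B$ of side at least $\ell_1$ can be tiled by such squares. Cutting
it at fixed $\theta$ increases $Z_B(\theta)/Z_B(0)$, again by (III). Hence
\be
\sigma(\theta)\ge c\,\ell_1^{-2}(1-\cos\theta).
\label{lower}
\ee

Equations (\ref{upper}) and (\ref{lower}) prove (\ref{main}) when
$m_N\le m_0$. For general masses, (III) allows us to replace $m_a$ by
$\min(m_a,m_0)$ in the lower bound. In the upper bound, if $m_1\le m_0$, it
allows us to set $\phi_a=0$ for every flavor with $m_a>m_0$, which leaves the
same model with fewer flavors. Both operations change $S$ by a bounded factor.
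If $m_1>m_0$, then $S\asymp1$, and Jensen's inequality applied to the gauge
term gives $\sigma\le\theta^2/8\pi$ for $|\theta|\le\pi$. This completes the
proof of (\ref{main}).

The result shows that fractional charges are confined for all nonzero masses,
and that the topological susceptibility $\sigma''(0)$ is of order $S$. It also
shows when the vacuum energy fails to be power expandable. If all masses are
multiplied by $t\to0$, with $\theta\notin2\pi{\mathbb Z}$, then $\sigma$ is of
exact order $t^{2N/(N+1)}$. For $N\ge2$ this exponent lies strictly between
$1$ and $2$. No expansion in integer powers of the complex masses is then
possible, even as an asymptotic series or with logarithms.

For $N=1$, on the other hand, $\sigma\asymp g\min(m,g)\sin^2(\theta/2)$. This
agrees with mass perturbation theory and rules out the $\theta$-independent
vacuum energy proposed in Ref.~\cite{lee}. There the energy of the chirally
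rotated theory is computed from the expectation value of a perturbation that
contains a topological term, with a coefficient $\beta$ of order one. The
expectation value of the unperturbed Hamiltonian then also changes at order
$\beta m$. That change is omitted, and it cancels the term linear in $\beta$
from which the contradiction is drawn.

Finally, (\ref{main}) may be compared with the susceptibility
$\Sigma/\sum_am_a^{-1}$ of QCD with light quarks \cite{leutsmil}. Both are
linear in the lightest mass, but in two dimensions every heavier flavor leaves
its own fractional power. Our method does not determine the constants in
(\ref{main}), and since it relies on Abelian bosonization it does not extend
to QCD.

\end{document}
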